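# Bending flows from a telescoping sum: a short proof of the Flaschka–Millson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaschka and Millson constructed action–angle coordinates on the space of decompositions of a scalar matrix into rank-one Hermitian matrices with prescribed traces. We give a short proof of their theorem. A rank-one perturbation $A+vv^*$ takes place in a real subspace, and this gives a formula for the Liouville form of $v$ that telescopes around the polygon. The bending flows and all the Poisson relations are read off from the sum.

## 1. The theorem

Fix $r_1,\dots,r_n>0$ with $\sum r_k=q$, a positive integer. In the notation of [FM], $q=m+1$, and we have rescaled so that $\Lambda=1$.

A *frame* is a complex $q\times n$ matrix $V=(v_1,\dots,v_n)$ with
$$|v_k|^2=r_k,\qquad v_1v_1^*+\dots+v_nv_n^*=1 .$$
Its *polygon* has edges $e_k=v_kv_k^*$. Let $M$ be the space of polygons modulo conjugation by $U(q)$. Equivalently, $M$ is the space of frames modulo $U(q)$ and the phases of the $v_k$.

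The space $M$ is the symplectic quotient of a product of $n$ orbits $\mathbb{CP}^{q-1}$, each with the form $\omega_e([\xi,e],[\eta,e])=\operatorname{Im}\operatorname{Tr}(e[\xi,\eta])$. Our conventions are $\omega(X_f,\cdot)=df$ and $\{f,g\}=X_fg$.

**Patterns.** Let $\lambda_{k1}\ge\dots\ge\lambda_{kq}$ be the eigenvalues of the diagonal $S_k=e_1+\dots+e_k$, which is $A_{k-1}$ in [FM]. Let $P$ be the polytope of real arrays $(\lambda_{kj})$, $0\le k\le n$, $1\le j\le q$, such that
$$\lambda_{0j}=0,\qquad \lambda_{nj}=1,\qquad \sum_j\lambda_{kj}=r_1+\dots+r_k,$$
$$\lambda_{k1}\ge\lambda_{k-1,1}\ge\lambda_{k2}\ge\dots\ge\lambda_{kq}\ge\lambda_{k-1,q}.\tag{1}$$
These conditions force $\lambda_{kj}=0$ if $k-j<0$, and $\lambda_{kj}=1$ if $k-j\ge n-q$. Call the other entries *free*.

A pattern is *regular* if every inequality in (1) involving a free entry is strict. Equivalently, no free entry equals $0$, $1$, or a free entry of an adjacent row. A free entry then occurs only once in its own row. Let $P^\circ$ be the set of regular patterns, and let $M^\circ=\lambda^{-1}(P^\circ)$.

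**Actions and angles.** Suppose all $r_k<1$, so that $n>q$. There are $q(n-q)$ free entries, and they form a nonempty interval in each of the rows $1,\dots,n-1$. Thus
$$\mathcal I=\{(k,j):\lambda_{kj}\text{ and }\lambda_{k,j+1}\text{ are free}\}$$
has $N=q(n-q)-(n-1)=(q-1)(n-q-1)$ elements.

Put $\mu_{kj}=\lambda_{k1}+\dots+\lambda_{kj}$. On the affine space of arrays with the forced entries and the given row sums, the $\mu_{kj}$ with $(k,j)\in\mathcal I$ are coordinates, and the other $\mu_{kj}$ are constant. The set $P^\circ$ is open in this space.

For a free eigenvalue $\lambda_{kj}$ with spectral projection $E_{kj}$, put
$$\varphi_{kj}=\arg\,(v_{k+1}^*E_{kj}v_k).$$
For $(k,j)\in\mathcal I$, put $\theta_{kj}=\varphi_{kj}-\varphi_{k,j+1}$. This is exactly the argument of the four-point function used in [FM, §7].

**Theorem.** *Suppose $r_k<1$ for all $k$.*

**(a)** *$M^\circ$ is a symplectic manifold, the map*
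$$(\lambda,\theta):M^\circ\longrightarrow P^\circ\times(\mathbb R/2\pi\mathbb Z)^N$$
*is a well-defined diffeomorphism, and*
$$\omega=\sum_{(k,j)\in\mathcal I}d\theta_{kj}\wedge d\mu_{kj}.$$
*Thus $\{\mu_{kj},\theta_{k'j'}\}=\delta_{kk'}\delta_{jj'}$, the actions commute, and the angles commute.*

**(b)** *The Hamiltonian flow of a free $\lambda_{kj}$ conjugates $e_1,\dots,e_k$ by $\exp(itE_{kj})$ and fixes the other edges. These bending flows commute and are $2\pi$-periodic.*

**(c)** *$\lambda(M)=P$. The polytope $P$ has dimension $N$ and relative interior $P^\circ$.*

**(d)** *$M^\circ$ is open and dense in $M$.*

*For arbitrary positive $r_k$ one still has $\lambda(M)=P$, and $M\neq\emptyset$ if and only if all $r_k\le1$.*

The inequalities $r_k\le 1$ are the generalized triangle inequalities of [FM]. No genericity is assumed, so $M$ may be singular. The case where some $r_k=1$ reduces to the strict case (§7).

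## 2. Earlier proofs and what is new

The case $q=2$ is due to Kapovich–Millson [KM] and Klyachko [K], and the general case to Flaschka–Millson [FM]. The proof in [FM] computes the three families of Poisson brackets separately. To show that the angles commute, it uses an anti-Poisson involution and proves that polygons with zero angles are real, by an induction through three different ranges of $k$. Nonemptiness is derived from the theory of analytic quotients. Density is stated without a separate proof.

A second route identifies the system with a torus reduction of the Gelfand–Tsetlin system [GS] on a Grassmannian; see [HK], [FM, §8] and, recently, [CK]. Alekseev–Faddeev–Shatashvili [AFS] constructed explicit Darboux variables on coadjoint orbits. For strictly interlacing spectra, Alekseev–Meinrenken [AM] obtain a principal torus bundle, on which angles are fixed by a Lagrangian section of real matrices (see also [ALL, §2.1]). To reach the theorem this way, one must also treat the degenerate orbit, carry out the duality and the reduction, identify the angles, and prove density at the given level $r$.

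Needham–Shonkwiler [NS] extend the toric structure to arbitrary spectra of $S_n$, using Sjamaar–Lerman stratification and Kirwan's connectedness theorem; see also [FS]. The nonemptiness criterion is a case of the Schur–Horn theorem [H], and an elementary proof of $\lambda(M)=P$ is in [CFMPS].

**What is new here is the proof**, whose core is Lemma 2 and its telescoped form (5). This one identity gives the flows, all three families of brackets, and the smoothness of the inverse coordinate map. It needs no Lagrangian section, no duality and no separate bracket computations. We also prove density directly, including for singular $M$.

Several ideas are borrowed. Cutting a polygon into triangles comes from [KM], and the importance of real configurations comes from [FM]. Computing Darboux variables directly is in the spirit of [AFS]. Lemma 1 is classical, and [FM] and [CFMPS] also use it to build frames recursively. The rescaling in §6 is the method of Kempf–Ness [KN] and Barthe [B].

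Besides linear algebra and calculus, the proof uses only regular reduction [MW], which defines $\omega$ on $M^\circ$:

> If a compact group $G$ acts in Hamiltonian fashion on a symplectic manifold $X$, the points of the zero level with trivial stabilizer form a submanifold. Its quotient is a symplectic manifold of dimension $\dim X-2\dim G$, whose form pulls back to the restriction of the form of $X$.

## 3. One rank-one step

Let $A$ be Hermitian and $B=A+vv^*$. Write $v^A_c$ and $v^B_c$ for the components of $v$ in $\ker(A-c)$ and $\ker(B-c)$.

**Lemma 1.**

1. *For fixed $A$, the spectrum of $B$ and the lengths $|v_c^A|$ determine each other.*
2. *$v^A_c\ne0$ if and only if $c$ has greater multiplicity in $A$ than in $B$. The same holds with $A$ and $B$ exchanged.*
3. *If $A$ has spectrum $\alpha_1\ge\dots\ge\alpha_q$, the possible spectra of $B$ are exactly the $\beta$ with $\beta_1\ge\alpha_1\ge\dots\ge\beta_q\ge\alpha_q$.*

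*Proof.* The identity $\det(1+xy^*)=1+y^*x$ gives
$$\frac{\det(z-B)}{\det(z-A)}=1-\sum_c\frac{|v^A_c|^2}{z-c},\qquad \frac{\det(z-A)}{\det(z-B)}=1+\sum_c\frac{|v^B_c|^2}{z-c}.\tag{2}$$
Comparing poles and residues proves parts 1 and 2.

Interlacing is necessary by the min–max principle. Conversely, given an interlacing $\beta$, cancel equal neighbours in $\prod_j(z-\beta_j)/(z-\alpha_j)$ until the remaining chain is strict. The residue at the $h$-th remaining $\alpha$ has $h$ negative factors in its numerator and $h-1$ in its denominator. So the ratio equals $1-\sum_c\rho_c/(z-c)$ with $\rho_c\ge0$. Choose $v$ with $|v_c^A|^2=\rho_c$ and apply (2). ∎

For a smooth $\mathbb C^q$-valued function $x$, define the one-form
$$\sigma(x)=\operatorname{Im}(x^*dx).$$

**Lemma 2.** *Normalize the nonzero components $v^A_c$ to unit vectors $a_h$, with eigenvalues $\alpha_h$. Normalize the nonzero components $v^B_c$ to unit vectors $b_j$, with eigenvalues $\beta_j$. If all these data depend smoothly on parameters, then*
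$$\sigma(v)=\sum_j\beta_j\,\sigma(b_j)-\sum_h\alpha_h\,\sigma(a_h).\tag{3}$$

*Proof.* Let $L$ be the **real** span of the $a_h$. It contains $v$, it is invariant under $A$, and the Hermitian product is real on it. Hence it is invariant under $vv^*$, and so under $B$. The spectral projections of $B$ are real polynomials in $B$, so every $b_j$ lies in $L$. By symmetry, every $a_h$ lies in the real span of the $b_j$.

Both families are therefore orthonormal bases of $L$. Multiplying $vv^*=B-A$ by the projection $\sum a_ha_h^*=\sum b_jb_j^*$ gives
$$vv^*=\sum_j\beta_j\,b_jb_j^*-\sum_h\alpha_h\,a_ha_h^*.\tag{4}$$

If $x=\sum x_ha_h$ has real coefficients, the terms $x_h\,dx_h$ of $x^*dx$ are real, so
$$\sigma(x)=\sum_{h,l}x_hx_l\operatorname{Im}(a_h^*da_l).$$
Since $x_hx_l=a_h^*(xx^*)a_l$, this is a linear function of the matrix $xx^*$. Applying that linear function to (4) gives (3). ∎

## 4. Action–angle coordinates: proof of (a) and (b)

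By Lemma 1(3), $\lambda(M)\subset P$, so $M^\circ$ is open.

In row $k$ of a regular pattern, $0$ has multiplicity $\max(q-k,0)$ and $1$ has multiplicity $\max(k-n+q,0)$. A free entry is simple and is absent from both adjacent rows. Lemma 1(2) therefore gives the following table.

| eigenvalue of $S_k$ | component of $v_k$ | component of $v_{k+1}$ |
|---|---|---|
| free | nonzero | nonzero |
| $0$ | zero | nonzero iff $k<q$ |
| $1$ | nonzero iff $k>n-q$ | zero |

In particular $v_{k+1}^*E_{kj}v_k\neq0$ for each free $\lambda_{kj}$, so the phases $\varphi_{kj}$ are defined.

**Step 1: $M^\circ$ is a manifold.** Suppose $g\in U(q)$ fixes a regular polygon. Then $gv_k=\zeta_kv_k$ with $|\zeta_k|=1$, and $g$ commutes with each $E_{kj}$. Since $v_{k+1}^*E_{kj}v_k\ne0$, we get $\zeta_k=\zeta_{k+1}$. The $v_k$ span $\mathbb C^q$, so $g$ is scalar.

Reduction by $PU(q)$, with moment map $\sum e_k-1$, makes $M^\circ$ a symplectic manifold of dimension $2n(q-1)-2(q^2-1)=2N$. The regular frames form a manifold that submerses onto $M^\circ$. On it the eigenvalues and spectral projections of each $S_k$ are smooth, because the multiplicities are constant.

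**Step 2: $(\lambda,\theta)$ is a bijection.** Prescribe $\lambda\in P^\circ$ and arbitrary phases $\varphi_{kj}$. We show that they come from exactly one frame modulo $U(q)$.

Start from $S_0=0$, and suppose $v_1,\dots,v_k$ have been chosen. By Lemma 1, row $k+1$ can be realized, and realizing it amounts to giving the components of $v_{k+1}$ in the eigenspaces of $S_k$ certain lengths.

- In a free eigenline, the length and $\varphi_{kj}$ specify exactly one component.
- In $\ker(1-S_k)$ the component is zero.
- In $\ker S_k=\{v_1,\dots,v_k\}^\perp$, any two choices differ by a unitary map of that kernel. Extended by the identity, this map fixes $v_1,\dots,v_k$ and the other components.

Existence and uniqueness follow by induction. The row sums give $|v_k|^2=r_k$, and the last row gives $S_n=1$.

Replacing each $v_k$ by $e^{it_k}v_k$ adds $t_k-t_{k+1}$ to every phase in row $k$. These $n-1$ shifts are arbitrary, so exactly the differences $\theta_{kj}$ survive on $M^\circ$.

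**Step 3: the symplectic form.** For $\xi,\eta\in\mathfrak u(q)$,
$$\operatorname{Im}\operatorname{Tr}(vv^*[\xi,\eta])=-2\operatorname{Im}\big((\xi v)^*\eta v\big)=-\big(d\sigma(v)\big)(\xi v,\eta v).$$
So $\omega$ pulls back to $-d\sum_k\sigma(v_k)$ on regular frames.

Apply Lemma 2 to $S_k=S_{k-1}+v_kv_k^*$, sum over $k$, and collect the terms by eigenvalue. The eigenvalue $0$ contributes nothing.

A free eigenvalue $\lambda_{kj}$ occurs twice, with the unit vectors $b$ along $E_{kj}v_k$ and $a$ along $E_{kj}v_{k+1}$. Since $b=e^{i\varphi_{kj}}a$, it contributes
$$\lambda_{kj}\big(\sigma(b)-\sigma(a)\big)=\lambda_{kj}\,d\varphi_{kj}.$$

The eigenvalue $1$ contributes $\sum_{k>n-q}\sigma(c_k)$, where $c_k$ is the normalized component of $v_k$ in $\ker(1-S_k)=\{v_{k+1},\dots,v_n\}^\perp$. These $q$ vectors are the Gram–Schmidt orthonormalization of $v_n,\dots,v_{n-q+1}$, so they form a unitary matrix $C$. Their contribution is $\operatorname{Im}\operatorname{Tr}(C^{-1}dC)=d\arg\det C$.

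Altogether,
$$\boxed{\ \sum_{k=1}^n\operatorname{Im}(v_k^*dv_k)=\sum_{\text{free}}\lambda_{kj}\,d\varphi_{kj}+d\arg\det C.\ }\tag{5}$$
Apply $-d$, substitute $\lambda_{kj}=\mu_{kj}-\mu_{k,j-1}$, and recall that $\mu_{kj}$ is constant for $(k,j)\notin\mathcal I$. This gives
$$\omega=\sum_{\text{free}}d\varphi_{kj}\wedge d\lambda_{kj}=\sum_{\mathcal I}d\theta_{kj}\wedge d\mu_{kj}\tag{6}$$
on regular frames. The equality of the outer terms descends to $M^\circ$.

Since $\omega$ is nondegenerate, (6) shows that $(\lambda,\theta)$ is an immersion. A bijective immersion between manifolds of dimension $2N$ is a diffeomorphism. This proves (a).

**Step 4: the flows.** Multiply $v_1,\dots,v_k$ by $g=\exp(itE_{kj})$. Because $g$ commutes with $S_k$, this conjugates $S_1,\dots,S_{k-1}$ and fixes $S_k,\dots,S_n$. It therefore fixes $\lambda$, adds $t$ to $\varphi_{kj}$, and fixes every other phase. By (6), its generator $X$ satisfies $\omega(X,\cdot)=d\lambda_{kj}$. These flows are $2\pi$-periodic translations of the torus, so they commute. This proves (b). ∎

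## 5. The polytope: proof of (c) and of nonemptiness

For any $r$, applying Lemma 1(3) row by row gives $\lambda(M)=P$. If a frame exists, then $v_kv_k^*\le1$, so $r_k\le1$.

Conversely, suppose $r$ lies in the polytope $\{x\in[0,1]^n:\sum x_k=q\}$. A point of this polytope with one fractional coordinate has a second, so it is not a vertex. The vertices are thus the indicator vectors $\mathbf 1_I$ of the $q$-element subsets $I\subset\{1,\dots,n\}$. Hence there are probabilities $p_I$ with
$$\sum_Ip_I\mathbf 1_I=r.\tag{7}$$
Choose $I=\{I_1<\dots<I_q\}$ at random with these probabilities, and set
$$\lambda_{kj}=\Pr(I_j\le k).$$
Rows $0$ and $n$ are as required. Row $k$ sums to the expected size of $I\cap\{1,\dots,k\}$, which is $r_1+\dots+r_k$. The implications
$$I_{j+1}\le k\ \Rightarrow\ I_j\le k-1\ \Rightarrow\ I_j\le k$$
give (1). So $P$ and $M$ are nonempty.

If all $r_k<1$, then $r$ is a relative interior point, and we may take every $p_I>0$. Let $\lambda_{kj}$ be free, so that $j\le k<j+n-q$. Then $I_j$ can equal $k$ and can equal $k+1$, so
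$$\lambda_{k-1,j}<\lambda_{kj}<\lambda_{k+1,j}.$$
If $j<q$, the event $I_j=k$, $I_{j+1}=k+2$ is also possible, so $\lambda_{kj}>\lambda_{k+1,j+1}$. Since freeness depends only on $k-j$, this covers every inequality involving a free entry.

Thus $P^\circ\ne\emptyset$. It is therefore the interior of $P$ in the $N$-dimensional affine space of §1. This proves (c). ∎

## 6. Density: proof of (d)

We parametrize a dense subset of $M$ analytically by a connected manifold, and then use the identity theorem.

For a $q\times n$ matrix $W$, let $\Delta(W)=(\Delta_I(W))_I$ be its vector of maximal minors. If $VV^*=1$, the Cauchy–Binet formula gives $|\Delta(V)|=1$ and
$$\sum_{I\not\ni k}|\Delta_I(V)|^2=\det(1-v_kv_k^*)=1-|v_k|^2.$$
So such a $V$ is a frame exactly when $p_I=|\Delta_I(V)|^2$ satisfies (7).

**Rescaling a generic matrix to a frame.** Let $\mathcal W$ be the set of matrices with all maximal minors nonzero. As the complement of a complex hypersurface, it is open, dense and connected. For $W\in\mathcal W$ and $t\in H=\{t\in\mathbb R^n:\sum t_k=0\}$, put
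$$s_I(t)=\langle t,\mathbf 1_I-r\rangle,\qquad F_W(t)=\sum_I|\Delta_I(W)|^2e^{s_I(t)}.$$
Since $r$ is an interior point, $\max_Is_I(t)>0$ for $t\neq0$. Thus $F_W$ tends to infinity at infinity and has positive definite Hessian. It has a unique minimizer $t=t(W)$, which is real analytic in $W$ by the implicit function theorem.

At this minimizer, set
$$y_I=\Delta_I(W)e^{s_I/2},\qquad Z=W\operatorname{diag}(e^{t_k/2}),\qquad \Phi(W)=(ZZ^*)^{-1/2}Z.$$
The matrix $\Phi(W)$ has orthonormal rows and minor vector $y/|y|$. The critical point equation is $\sum_I|y_I|^2(\mathbf 1_I-r)=0$, so $\Phi(W)$ is a frame. The map $\Phi$ is real analytic.

**These frames are dense in $M$.** Given a frame $V$, put $p_I=|\Delta_I(V)|^2$ and take a sequence $W\to V$ in $\mathcal W$. Then $|y|^2\le F_W(0)\to1$. Along a subsequence, $y\to y'$ with $|y'|\le1$, and $\Phi(W)\to V'$.

When $p_I>0$, the number $e^{s_I}$ tends to $\gamma_I=|y'_I|^2/p_I$. By (7), $\sum p_Is_I=0$. The weighted AM–GM inequality now gives
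$$1=\prod_{p_I>0}\gamma_I^{\,p_I}\le\sum_{p_I>0}p_I\gamma_I\le|y'|^2\le1.$$
Equality forces every $\gamma_I=1$, and $y_I'=0$ when $p_I=0$. Hence $\Delta(V')=y'=\Delta(V)$. The rows of $V'$ and $V$ are then orthonormal bases of the same space, so $V'\in U(q)V$.

**Conclusion.** Let $D$ be the product of all factors $\lambda_{kj}(1-\lambda_{kj})$ and $\lambda_{kj}-\lambda_{k-1,l}$ formed from free entries. A frame is regular exactly when $D\ne0$. The product is symmetric in the free entries of each row, so it is a polynomial in the traces of powers of the $S_k$. Hence $D\circ\Phi$ is real analytic.

This function is not identically zero, because the dense image of $\mathcal W$ meets the nonempty open set $M^\circ$. Since $\mathcal W$ is connected, $D\circ\Phi\neq0$ on a dense subset of $\mathcal W$. The image of that subset lies in $M^\circ$ and is dense in $M$. This proves (d) and completes the proof of the theorem. ∎

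## 7. Remarks

**Boundary lengths.** If $r_k=1$, then
$$1=\sum_h|v_h^*v_k|^2=1+\sum_{h\ne k}|v_h^*v_k|^2,$$
so $v_k$ is orthogonal to all the other vectors. Deleting it identifies $M$ with a space of the same kind for $(q-1,n-1)$, and removes only an eigenvalue $0$ or $1$ from each diagonal. Repeating this, we reach either a point or the strict case.

The theorem thus covers every nonempty $M$, with $N$ computed after the deletions. This adjustment is necessary: for $q=2$ and $r=(1,\frac13,\frac13,\frac13)$, the space $M$ is a point.

**Smoothness off the walls.** Suppose a nonscalar unitary fixes a polygon. Each $v_k$ then lies in one of its eigenspaces. For such an eigenspace $E$, taking traces gives $\sum_{v_k\in E}r_k=\dim E\in\{1,\dots,q-1\}$, which is a wall equation of [FM]. Off the walls, regular reduction therefore makes all of $M$ a symplectic manifold of dimension $2N$.

**Flows outside $M^\circ$.** By (d) and continuity, the equations $\omega(X,\cdot)=d\lambda_{kj}$ and $\{\lambda_{kj},\lambda_{k'j'}\}=0$ hold at every smooth point of $M$ where the eigenvalues concerned are simple.
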